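\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Entropy and phase transition for the singular vectors\\ of random matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study products of $M$ independent $n\times n$ matrices whose entries are i.i.d.\ from a smooth distribution, for instance a log-concave one. Up to logarithmic factors, we show that if $M\gg\sqrt n$ and $k\ll\sqrt n$, then the top $k$ left and right singular vectors are close in total variation to two independent uniform frames, independent of the top $k$ singular values. The statement fails for $k\gg\sqrt n$ whenever the fourth cumulant of the entries is nonzero. The same threshold decides whether the Furstenberg measure on $k$-flags is asymptotically uniform. The proof runs the chain rule for relative entropy along the factors of the product. Its main ingredients are a second order entropic CLT for Gram matrices, an averaging argument that removes the third cumulant, and a smoothing lemma for the singular value decomposition.
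\end{abstract}

\section{Introduction}

Fix a centered probability measure $\mu$ on $\R$ with variance one. Let $X_1,X_2,\dots$ be independent $n\times n$ matrices such that $\sqrt n X_t$ has i.i.d.\ entries with law $\mu$, and put $P=X_M\cdots X_1$. This product is a standard model in several fields. In dynamics it stands for the derivative of a chaotic map after $M$ steps, and its leading singular vectors give the directions in which perturbations grow fastest. In machine learning it is a linear network of depth $M$ and width $n$ at initialization, and the same vectors describe the features that pass through the network. In the theory of disordered wires one commonly postulates that the singular vectors of a long product of transfer matrices are uniformly distributed \cite{Bee}.

When $\mu$ is Gaussian, uniformity is forced by rotation invariance. For other laws, classical theory \cite{BL} says that for fixed $n$ and $M\to\infty$ the flag spanned by the left singular vectors converges in law to the Furstenberg measure, which can rarely be computed. Here we determine the law of the singular vectors when $n$ is large. Informally, the answer is that a long product forgets the coordinate axes in about $\sqrt n$ leading directions, and in general no more. No test can tell fewer than $\sqrt n$ of its singular vectors from a uniform frame, while a simple test detects the entry distribution as soon as more directions are observed.

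\subsection{Main result}

We assume throughout that $\mu$ has a density $f$ of bounded variation and that, for some $c>0$,
\begin{equation}\label{eq:H}
\int e^{c|x|}\,|df(x)|<\infty .
\end{equation}
This holds for every log-concave law and for finite mixtures of such laws. It implies $f(x)\le Ce^{-c|x|}$. For $\xi\sim\mu$ we write $\kappa_3=\E\xi^3$ and $\kappa_4=\E\xi^4-3$. Let $P=\sum_j s_ju_jv_j^\top$ be the singular value decomposition, with $s_1\ge\dots\ge s_n$, and let
$$P_{[k]}=\sum_{j\le k}s_ju_jv_j^\top .$$
Let $O_1,O_2$ be independent Haar orthogonal matrices, independent of $P$. We write $\TV$ for the total variation distance between the laws of two random objects.

\begin{theorem}\label{th:main}
There is a constant $C=C(\mu)$ such that the following holds when $n\to\infty$ and $M\ge\sqrt n\log^Cn$. If $k\le\sqrt n/\log^Cn$, then
$$\TV\big(P_{[k]},\,O_1P_{[k]}O_2\big)\to0 .$$
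If $k/\sqrt n\to\infty$ and $\kappa_4\ne0$, then this distance tends to $1$.
\end{theorem}

The first assertion says that, once each pair $(u_j,v_j)$ is given a random sign, $(u_1,\dots,u_k)$ and $(v_1,\dots,v_k)$ are asymptotically two independent uniform frames, independent of $(s_1,\dots,s_k)$. There is no upper limit on $M$. Some smoothness of $\mu$ is needed, because $P_{[k]}$ takes countably many values when $\mu$ does.

A $k$-flag is a chain of subspaces $E_1\subset\dots\subset E_k$ of $\R^n$ with $\dim E_j=j$. Let $\sigma_{n,k}$ be the uniform law on $k$-flags. Let $\pi_{n,k}$ be the Furstenberg measure, that is, a law on $k$-flags that is stationary under the action of $X_1$.

\begin{theorem}\label{th:furst}
For $n\ge3$ one has $\TV(\pi_{n,k},\sigma_{n,k})\le k\log^C(n)/\sqrt n$. If $k/\sqrt n\to\infty$ and $\kappa_4\neq0$, then $\TV(\pi_{n,k},\sigma_{n,k})\to1$.
\end{theorem}

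Theorem \ref{th:main} follows from a quantitative statement, which also compares $P$ with the product $G$ of $M$ Gaussian factors.

\begin{theorem}\label{th:quant}
There is a constant $C=C(\mu)$ such that for all $n\ge3$, $M\ge1$ and $1\le k\le n$,
\begin{align}
\TV\big(P_{[k]},\,O_1P_{[k]}O_2\big)&\le\log^C(n)\Big(\frac k{\sqrt n}+\frac{\sqrt n}M\Big),\label{eq:iso}\\
\TV\big(P_{[k]},\,G_{[k]}\big)&\le\log^C(n)\Big(\frac k{\sqrt n}+\frac{\sqrt n}M\Big)\sqrt{1+\frac Mn}.\label{eq:gauss}
\end{align}
Conversely, suppose that $\kappa_4\ne0$, $k/\sqrt n\to\infty$ and $k\ge\min\{n,(n/M)\log^2n\}$. Then the distance from the law of $P_{[k]}$ to the set of laws invariant under left rotations tends to $1$.
\end{theorem}

By Lemma \ref{lem:spectrum} below, $P$ agrees with $P_{[r]}$ up to a relative error smaller than any power of $n$ for some $r=O(1+(n/M)\log^2n)$. Theorem \ref{th:quant} thus also gives a transition in the number of factors. At this precision, and up to logarithms, the entire matrix $P$ is a Gaussian product when $\sqrt n\ll M\ll n^2$. When $M\ll\sqrt n$ and $\kappa_4\neq0$, it is not even rotation invariant.

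\subsection{Related work and ideas of proof}

Most of what is known when $M$ and $n$ grow together concerns the singular values of Gaussian or other rotation invariant products \cite{ABK,LWW,Ahn}. In those models the vectors are uniform by construction. For general entries, Hanin and Nica \cite{HN} found the law of $|Pv|$ for a fixed vector $v$. The closest work to ours is that of Hanin and Jiang \cite{HJ}, who proved universality of the global singular value distribution, assuming only a bounded density and a fourth moment. They name as their main difficulty that the joint law of the top $k$ singular vectors is unknown, even for $k=1$, and they get around it with a small ball estimate. Under the stronger assumption \eqref{eq:H}, Theorem \ref{th:main} identifies this law. Our subject is the vectors, and we do not discuss limit laws for the singular values.

For a single Wigner matrix, eigenvector universality is known in the sense of convergence in law of finitely many coordinates or projections \cite{KY,TV,BY}. Quantitative Gaussian approximations for wide networks with general weights likewise concern finite dimensional outputs, see e.g.\ \cite{Celli}. Theorem \ref{th:main} controls all $2nk$ coordinates at once. Furstenberg measures have been studied perturbatively in fixed dimension and at weak disorder \cite{SS}. We do not know of an earlier total variation result for them in growing dimension.

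The key idea comes from the work of Bubeck and Ganguly \cite{BG} on Wishart matrices. They reveal the matrix in steps and apply the chain rule for relative entropy. By convexity they may condition on the hidden randomness, and each step then becomes a CLT for a projection of a vector with independent entries. The quality of the projection is measured by the diagonal and off-diagonal entries of the projection matrix. We use this scheme with the factors of $P$ as steps. The hidden variable is an $m$-dimensional frame carried along by the product, and the revealed variable is an $m\times m$ Gram matrix.

The entropic CLT of \cite{BG} would give a cost of about $m^2/n$ per row, hence $m^2$ per factor, which is far too large here. In Section \ref{sec:clt} we prove a second order version, in which the reference measure is the Wishart law and the cost is $m^2/n^2$ per factor. The last factor has to be revealed in full. Conditioning on the hidden frame would then cost $\kappa_3^2m^3/n$ and stop the argument at $m=n^{1/3}$. We reach $\sqrt n$ by keeping the signs of the rows of the frame hidden. Section \ref{sec:smallball} shows that a long product nearly has low rank, so that a frame captures it. Section \ref{sec:smooth} turns the resulting approximation into a total variation bound. The lower bounds are in Section \ref{sec:lower}, and Section \ref{sec:open} lists open problems.

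Several other ideas are borrowed. Hermite expansions for the CLT in $\chi^2$ distance are developed in \cite{BCG}. That random weights cancel the third cumulant is an observation of Klartag and Sodin \cite{KS}. The second moment method for mixtures is Ingster's \cite{IS}. The test in Section \ref{sec:lower} is a variant of Mardia's kurtosis \cite{Mar}.

\section{An induction over the factors via the chain rule}\label{sec:induction}

Constants $c,C$ depend only on $\mu$, and $n$ is assumed large. We write $A\lesssim B$ for $A\le B\log^Cn$. A \emph{factor} is an $n\times n$ matrix $X$ such that $\sqrt nX$ has i.i.d.\ entries, either from $\mu$ or standard Gaussian. Distinct factors are independent, and a product may mix the two types. Since the Gaussian law satisfies \eqref{eq:H}, the proofs do not distinguish between them. We write $\gamma_m$ for the standard Gaussian measure on $\R^m$, $\Gamma$ for a standard Gaussian $n\times m$ matrix, and $\cW$ for the law of $\Gamma^\top\Gamma$. Relative entropy is denoted by $\ent(\cdot\Vert\cdot)$.

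A \emph{frame} is an $n\times m$ matrix $V$ with orthonormal columns. We denote its rows by $a_1,\dots,a_n\in\R^m$. A factor $X$ acts on it by
\begin{equation}\label{eq:step}
Y=\sqrt n\,XV,\qquad W=Y^\top Y,\qquad V^+=YW^{-1/2}.
\end{equation}
The rows $y_1,\dots,y_n$ of $Y$ are i.i.d.\ with the law $\nu_V$ of $\sum_b\xi_ba_b$, which is centered and isotropic.

Let $\ell=\log^{C_1}n$, with $C_1$ chosen in the proof of Lemma \ref{lem:regular}. We call $V$ \emph{regular} if, for all $b\ne b'$ and all unit vectors $\theta\in\R^m$,
\begin{gather}
|a_b|^2\le\ell m/n,\qquad|\langle a_b,a_{b'}\rangle|\le\ell\sqrt m/n,\tag{R1}\\
\textstyle\sum_b\langle a_b,\theta\rangle^4\le\ell/n,\tag{R2}\\
\textstyle\big|\sum_b\langle a_b,\theta\rangle^3\big|\le\ell\sqrt m/n.\tag{R3}
\end{gather}
In the next three lemmas, which are proved in Section \ref{sec:clt}, we assume $m\le\sqrt n/\log^{C_2}n$. The constant $C_2$ is chosen last, so that any quantity that is $\lesssim m/\sqrt n$ tends to zero.

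\begin{lemma}\label{lem:regular}
For any frame $V$, the frame $V^+$ satisfies (R1) and (R2) with probability at least $1-n^{-20}$. If $V$ satisfies (R2), then $V^+$ is regular with probability at least $1-n^{-20}$.
\end{lemma}

\begin{lemma}\label{lem:gram}
If $V$ is regular, there is a probability measure $\cQ_V$ such that
$$\TV(W,\cQ_V)\le2n^{-9},\qquad\ent(\cQ_V\Vert\cW)\lesssim m^2/n^2 .$$
\end{lemma}

\begin{lemma}\label{lem:last}
Let $V$ be regular, let $X'$ be a further factor, and put $Y'=\sqrt nX'V^+$. If $\Gamma$ is independent of $W$, then $\TV\big((W,Y'),(W,\Gamma)\big)\lesssim m/\sqrt n$.
\end{lemma}

\begin{proposition}\label{prop:chain}
Let $V_0$ be any $n\times m$ frame and $L\ge4$. Let $X_1,\dots,X_L$ be factors and $G_3,\dots,G_L$ Gaussian factors. Then
$$\TV\big(X_L\cdots X_1V_0,\;G_L\cdots G_3X_2X_1V_0\big)\lesssim\frac{m\sqrt{L+n}}n .$$
\end{proposition}

\begin{proof}
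The bound is trivial unless $m\le\sqrt n/\log^{C_2}n$ and $L\le n^2$. Define $Y_t,W_t,V_t$ from $X_t$ and $V_{t-1}$ by \eqref{eq:step}. Then
$$X_L\cdots X_1V_0=n^{-L/2}\,Y_LW_{L-1}^{1/2}\cdots W_1^{1/2}.$$
If $X_3,\dots,X_L$ were Gaussian, then $(W_3,\dots,W_{L-1},Y_L)$ would have law $\cW^{\otimes(L-3)}\otimes\gamma_m^{\otimes n}$ given $X_1,X_2$. So it suffices to compare the actual conditional law with this one. By Lemma \ref{lem:regular}, each $V_t$ with $t\ge2$ is regular with probability at least $1-2n^{-20}$.

Apply Lemma \ref{lem:last} conditionally on $X_1,\dots,X_{L-2}$. It lets us replace $Y_L$ by an independent Gaussian matrix at a cost $\lesssim m/\sqrt n$.

It remains to treat the Gram matrices. Using auxiliary randomness, we construct $\widetilde W_3,\dots,\widetilde W_{L-1}$ one at a time, and we let $\cF_t$ record everything generated up to step $t$. If $V_{t-1}$ is regular, $\widetilde W_t$ has law $\cQ_{V_{t-1}}$ given $\cF_{t-1}$ and is maximally coupled with $W_t$. Otherwise it is a fresh sample from $\cW$. By Lemma \ref{lem:gram}, $\widetilde W_t=W_t$ for all $t$ with probability at least $1-n^{-6}$.

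Fix $X_1,X_2$, and let $H_t$ be the relative entropy of $(\widetilde W_3,\dots,\widetilde W_t)$ with respect to $\cW^{\otimes(t-2)}$, with $H_2=0$. The chain rule and then convexity give
$$H_t-H_{t-1}=\E\,\ent\big(\widetilde W_t\,\big|\,\widetilde W_3,\dots,\widetilde W_{t-1}\,\big\Vert\,\cW\big)\le\E\,\ent\big(\widetilde W_t\,\big|\,\cF_{t-1}\,\big\Vert\,\cW\big)\lesssim\frac{m^2}{n^2}.$$
Hence $H_{L-1}\lesssim Lm^2/n^2$, and Pinsker's inequality finishes the proof.
\end{proof}

Two more lemmas let us pass from frames to singular vectors. They are proved in Sections \ref{sec:smallball} and \ref{sec:smooth}. Let $I_{n,j}$ be the frame of the first $j$ coordinate vectors.

\begin{lemma}\label{lem:spectrum}
There is a constant $C_0\ge1$ with the following property. Let $B$ be a product of $L$ factors. For each $j$ in the indicated range, each of the following holds with probability at least $1-1/n$:
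\begin{align}
s_{j+1}(B)&\le n\,e^{-jL/(4n)}&&(0\le j<n),\label{eq:upper}\\
s_j(B)\ge s_j(BI_{n,j})&\ge n^{-1}e^{-C_0jL/n}&&(1\le j\le n^{2/3}).\label{eq:lower}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:smooth}
Let $P,P'$ be products of factors and $k<n$. If they can be coupled so that $\|P-P'\|\le n^{-100}s_k(P)$ with probability at least $1-\delta$, then $\TV(P_{[k]},P'_{[k]})\le\delta+1/n$.
\end{lemma}

\begin{proposition}\label{prop:replace}
Let $P$ be a product of $M$ factors and let $2\le L\le2M/3-2$. Let $P'$ be obtained by making the $L$ leftmost factors Gaussian, or by making the $L$ rightmost factors Gaussian. Then
$$\TV(P_{[k]},P'_{[k]})\lesssim\Big(k+\frac nM\Big)\frac{\sqrt{L+n}}n .$$
\end{proposition}

\begin{proof}
By transposition it is enough to treat the leftmost factors. Put $m=\lceil12C_0k+(n/M)\log^2n\rceil$. We may assume $m\le\sqrt n$. Write $P=AB$ and $P'=A'B$, where $A$ and $A'$ consist of $L+2$ factors and $B$ consists of at least $M/3$ factors. Let $V$ be the frame of the top $m$ left singular vectors of $B$.

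By Proposition \ref{prop:chain}, conditionally on $B$ we can couple $A$ and $A'$ so that $AV=A'V$ outside an event of probability $\lesssim m\sqrt{L+n}/n$. In that case $P-P'=(A-A')(I-VV^\top)B$. Outside a further event of probability $4/n$, Lemma \ref{lem:spectrum} gives
$$\frac{\|P-P'\|}{s_k(P)}\le\frac{(\|A\|+\|A'\|)\,s_{m+1}(B)}{s_k(P)}\le2n^3\exp\Big(\frac{C_0kM}n-\frac{mM}{12n}\Big)\le n^{-100}.$$
Now apply Lemma \ref{lem:smooth}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{th:furst} and \ref{th:quant}]
In Theorem \ref{th:quant} we may assume $M\ge\sqrt n$. Apply Proposition \ref{prop:replace} with $L=2$, once on each side. The resulting product $P''$ has the same law as $O_1P''O_2$. Therefore
$$\TV(P_{[k]},O_1P_{[k]}O_2)\le2\,\TV(P_{[k]},P''_{[k]}),$$
which gives \eqref{eq:iso}. Taking $L=\lceil M/2\rceil$ on each side gives \eqref{eq:gauss}.

For Theorem \ref{th:furst}, let $V_0$ be a random frame whose columns generate a flag with law $\pi_{n,k}$. The flag of $X_4X_3X_2X_1V_0$ has law $\pi_{n,k}$, while the flag of $G_4G_3X_2X_1V_0$ has law $\sigma_{n,k}$. Apply Proposition \ref{prop:chain} with $L=4$, conditionally on $V_0$.
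\end{proof}

\section{A second order entropic CLT}\label{sec:clt}

For a tensor $T$ of order three, $\|T\|$ is the Euclidean norm and $\|T\|_{\rm op}$ is the norm of the associated trilinear form. For symmetric $T$, Banach's theorem says that $\|T\|_{\rm op}=\sup_{|\theta|=1}|T(\theta,\theta,\theta)|$. For functions, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to Gaussian $L^2$.

\subsection{Regular frames}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
In this proof the constants in $\lesssim$ do not depend on $C_1$. We first truncate. Choose $\tau$ with $\P(|\xi|>\tau)=n^{-30}$. On the event $\{|\xi|>\tau\}$, replace $\xi$ by a fair two-point variable with the same conditional mean and variance. The new variable is centered, has variance one and a bounded third moment, and is bounded by $K=C\log n$. The matrix $X$ is changed with probability at most $n^{-28}$.

We may thus assume that the rows $y_b$ are isotropic with $\E e^{\langle y_b,\theta\rangle}\le e^{K^2|\theta|^2/2}$. The covariance estimate for subgaussian rows \cite[Theorem 4.6.1]{Ver} and subgaussian tail bounds show that, with probability at least $1-n^{-24}$,
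\begin{equation}\label{eq:cov}
\|W/n-I\|\lesssim\sqrt{m/n},\qquad|y_b|^2\lesssim m,\qquad|\langle y_b,y_{b'}\rangle|\lesssim\sqrt m\quad(b\ne b').
\end{equation}
We note for later use that \eqref{eq:cov} holds for every frame with $m\le n^{2/3}$. The rows of $V^+$ are $W^{-1/2}y_b$, and
$$|y_b^\top W^{-1}y_{b'}|\le\tfrac1n|\langle y_b,y_{b'}\rangle|+\tfrac1n|y_b||y_{b'}|\,\|nW^{-1}-I\| .$$
Since $m\le\sqrt n$, this gives (R1).

Fix a unit vector $\theta$, and put $z_b=\langle y_b,\theta\rangle$ and $R=4K\sqrt{\log n}$. From $\E e^{3z_b^2/(8K^2)}\le2$ we get $\E\exp\big(z_b^2\one_{|z_b|>R}/(4K^2)\big)\le1+2n^{-2}$. Markov's and Hoeffding's inequalities show that, outside an event of probability $4e^{-m\log^2n}$,
$$\sum_bz_b^2\one_{|z_b|>R}\lesssim m,\qquad\Big|\sum_b\big(z_b^3\one_{|z_b|\le R}-\E z_b^3\one_{|z_b|\le R}\big)\Big|\lesssim\sqrt{nm}.$$
Also $\E|z_b|^3\one_{|z_b|>R}\le1/n$. It follows that
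$$\sum_bz_b^4\lesssim n+m^2\lesssim n,\qquad\Big|\sum_bz_b^3\Big|\lesssim\sqrt{nm}+m^{3/2}+n|\E z_1^3| .$$
If $V$ satisfies (R2), then $|\E z_1^3|\le C\sum_b|\langle a_b,\theta\rangle|^3\le C\sqrt{\ell/n}$ by Cauchy--Schwarz.

Take a union bound over a $1/6$-net of the sphere with at most $13^m$ points. Both estimates then hold for all unit $\theta$, with a loss of a constant factor. Now replace $\theta$ by $W^{-1/2}\theta$, whose norm is at most $\sqrt{2/n}$. For $V^+$, the left side of (R2) is $\lesssim1/n$ and the left side of (R3) is $\lesssim(\sqrt m+\sqrt\ell)/n$. This proves the lemma when $C_1$ is large.
\end{proof}

\subsection{The Hermite expansion of one row}

Let $p$ be the density of $\nu_V$, let $\varphi$ be that of $\gamma_m$, and put $T_V=\sum_ba_b^{\otimes3}$. Each fiber $T_V(e_i,e_j,\cdot)$ has norm at most $\|T_V\|_{\rm op}$. Hence (R3) gives
\begin{equation}\label{eq:T}
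\|T_V\|^2\le m^2\|T_V\|_{\rm op}^2\lesssim m^3/n^2 .
\end{equation}

\begin{lemma}\label{lem:hermite}
To each regular frame $V$ one can associate a polynomial $g=g_3+g_*$, where $g_3$ has Hermite degree $3$ and $g_*$ contains only Hermite degrees at least $4$, such that
$$\int|p-(1+g)\varphi|\le n^{-10},\qquad\|g_*\|\lesssim m/n .$$
For two regular frames $V,V'$ one has $\langle g_3,g_3'\rangle=\kappa_3^2\langle T_V,T_{V'}\rangle/6$.
\end{lemma}

\begin{proof}
Near $0\in\C$ we have $\log\E e^{z\xi}-z^2/2=\sum_{d\ge3}c_dz^d$, with $|c_d|\le C^d$ and $c_3=\kappa_3/6$. Put
$$D=\lceil m\log^2n\rceil,\qquad\rho=2\sqrt D,\qquad\epsilon=\ell m/n .$$
Then $\epsilon\rho^2\lesssim m^2/n$ is small. For $\zeta\in\C^m$ with $|\zeta|\le2\rho$, define
$$\Psi_d(\zeta)=c_d\sum_b(a_b\cdot\zeta)^d,\qquad\Psi=\sum_{d\ge3}\Psi_d,\qquad\Lambda=e^\Psi .$$
On this ball, (R3) gives $|\Psi_3|\lesssim m^2/n$, and (R1), (R2) give $|\Psi-\Psi_3|\le C\sum_b|a_b\cdot\zeta|^4\lesssim m^2/n$. So both are at most $1/2$. Let $\Lambda_d$ be the homogeneous part of $\Lambda$ of degree $d$. Then $\Lambda_0=1$, $\Lambda_1=\Lambda_2=0$ and $\Lambda_3=\Psi_3$. Cauchy's estimate gives
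\begin{equation}\label{eq:cauchy}
|\Lambda_d(\zeta)|\le e\,(|\zeta|/2\rho)^d\qquad\text{for all }\zeta\in\C^m .
\end{equation}
Define $g$ by replacing each monomial $\zeta^\alpha$ in $\sum_{3\le d\le D}\Lambda_d$ with the Hermite polynomial $\mathrm{He}_\alpha$.

\emph{The norm of $g$.} Let $Z$ be a standard complex Gaussian vector in $\C^m$ and $\omega=Z/|Z|$. Since $\|\mathrm{He}_\alpha\|^2=\alpha!=\E|Z^\alpha|^2$, the substitution above is an isometry. We also have
$$\E\big[(a\cdot Z)^d\,\overline{(a'\cdot Z)^d}\big]=d!\,\langle a,a'\rangle^d,\qquad\E|Z|^{2d}=(m)_d:=m(m+1)\cdots(m+d-1).$$
The first identity gives the formula for $\langle g_3,g_3'\rangle$. Put $r^2=m+D\le\rho^2$, so that $(m)_d\le r^{2d}$ for $d\le D$. Homogeneous polynomials of different degrees are orthogonal on the complex sphere. Therefore
$$\|g_*\|^2=\sum_{d=4}^D(m)_d\,\E|\Lambda_d(\omega)|^2\le\E\big|(e^\Psi-1-\Psi_3)(r\omega)\big|^2\le C\sum_{d\ge4}\E|\Psi_d(r\omega)|^2+C\,\E|\Psi_3(r\omega)|^4 .$$
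By (R1), $S:=\sum_{b,b'}\langle a_b,a_{b'}\rangle^4\lesssim m^4/n^3+m^2/n^2\lesssim m^2/n^2$. For $d\ge4$ we have $d!/(m)_d\le24/m^4$, and so
$$\E|\Psi_d(r\omega)|^2=c_d^2\,r^{2d}\frac{d!}{(m)_d}\sum_{b,b'}\langle a_b,a_{b'}\rangle^d\le24\,C^{2d}\Big(\frac{r^2}m\Big)^4(\epsilon r^2)^{d-4}S .$$
The sum over $d\ge4$ is thus $\lesssim m^2/n^2$. Gaussian hypercontractivity for cubic polynomials and \eqref{eq:T} give
$$\E|\Psi_3(r\omega)|^4\le(r^2/m)^6\,\E|\Psi_3(Z)|^4\lesssim\|T_V\|^4\lesssim m^6/n^4\le m^2/n^2 .$$
Hence $\|g_*\|\lesssim m/n$.

\emph{The remainder.} Put $q=(1+g)\varphi$. Its Fourier transform is $\hat q(\theta)=e^{-|\theta|^2/2}\sum_{d\le D}\Lambda_d(i\theta)$. For $|\theta|\le\rho$ we have $\hat p(\theta)=e^{-|\theta|^2/2}\Lambda(i\theta)$, so \eqref{eq:cauchy} gives $|\hat p-\hat q|\le e\,2^{-D}e^{-|\theta|^2/2}$. For $|\theta|\ge\rho$, we use \eqref{eq:cauchy} and $x\le e^{x^2/2}$ to get
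$$|\hat q(\theta)|\le2e\,(|\theta|/\rho)^De^{-|\theta|^2/2}\le6e^{-3|\theta|^2/8}.$$
Because $f$ has bounded variation and variance one, $|\hat f(s)|\le(1+cs^2)^{-1/2}$. The numbers $\langle a_b,\theta\rangle^2$ are at most $\epsilon|\theta|^2$ and sum to $|\theta|^2$. By concavity of the logarithm, for $|\theta|\ge\rho$,
$$|\hat p(\theta)|\le(1+c\epsilon|\theta|^2)^{-1/(2\epsilon)}\le e^{-c'D}(1+c\epsilon|\theta|^2)^{-m},$$
where we used $\epsilon\rho^2\le1$ and $1/(4\epsilon)\ge m$. The last factor has integral at most $(Cn)^m$.

Integrating the three bounds and inverting the Fourier transform, we find $\sup|p-q|\le e^{-c''D}$. So the cube $[-n^{20},n^{20}]^m$ contributes at most $n^{-11}$ to $\int|p-q|$. Its complement has mass at most $mn^{-40}$ under both $\nu_V$ and $\gamma_m$. Since $\|1+g\|\le2$, Cauchy--Schwarz shows that it also contributes at most $n^{-11}$.
\end{proof}

Expanding the difference of two products one coordinate at a time, we obtain
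\begin{equation}\label{eq:tensor}
\int\big|p^{\otimes n}-F_V\,\varphi^{\otimes n}\big|\le2n^{-9},\qquad\text{where }F_V(y_1,\dots,y_n)=\prod_{a=1}^n\big(1+g(y_a)\big).
\end{equation}

\subsection{From rows to Gram matrices}

Passing to $W$ discards almost all of the discrepancy in \eqref{eq:tensor}: the $n$ rows together cost no more than the even part of a single row. To show this we use a standard inequality, see \cite[Lemma 1]{Arc} or \cite[Chapter 4]{Jan}. Let $Z,Z'$ be jointly Gaussian standard vectors whose cross-covariance matrix has operator norm $t$. If $u$ contains only Hermite degrees at least $d$, then
\begin{equation}\label{eq:gebelein}
|\E\,u(Z)u(Z')|\le t^d\|u\|^2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:gram}]
Define $h$ by $1+h=\E[F_V(\Gamma)\mid\Gamma^\top\Gamma]$. This conditional expectation is the average of $F_V(O\Gamma)$ over a Haar matrix $O\in O(n)$. Changing the signs of rows preserves $\Gamma^\top\Gamma$. We may therefore replace $g$ by its even part $g_e$, which contains only degrees at least $4$ and has $\|g_e\|\le\|g_*\|$.

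Let $u_r$ be the product of $g_e$ over the first $r$ rows of $\Gamma$. It contains only degrees at least $4r$, and $\|u_r\|=\|g_e\|^r$. By exchangeability of the rows,
$$h=\sum_{r=1}^n\binom nr\E[u_r\mid\Gamma^\top\Gamma].$$
Given $O$, the cross-covariance between the first $r$ rows of $\Gamma$ and those of $O\Gamma$ is $O_{(r)}\otimes I_m$, where $O_{(r)}$ is the upper left $r\times r$ corner of $O$. By \eqref{eq:gebelein},
$$\big\|\E[u_r\mid\Gamma^\top\Gamma]\big\|^2=\E\,u_r(\Gamma)u_r(O\Gamma)\le\|g_e\|^{2r}\,\E\|O_{(r)}\|^{4r}.$$
We have $\|O_{(r)}\|\le2\max|x^\top O_{(r)}x'|$, where $x,x'$ range over a $1/4$-net with at most $9^r$ points. Each $x^\top O_{(r)}x'$ is distributed as $O_{11}$, and $\E O_{11}^{4r}\le(4r/n)^{2r}$. Hence $\E\|O_{(r)}\|^{4r}\le(Cr/n)^{2r}$, and
$$\|h\|\le\sum_{r\ge1}\Big(\frac{en}r\Big)^r\Big(\frac{Cr}n\Big)^r\|g_e\|^r\lesssim\frac mn .$$
By \eqref{eq:tensor}, the density of $W$ with respect to $\cW$ is within $2n^{-9}$ of $1+h$ in $L^1(\cW)$. The same is then true of the positive part $(1+h)_+$, whose integral lies in $[1,1+2n^{-9}]$. Let $\cQ_V$ have density proportional to $(1+h)_+$. Then $\TV(W,\cQ_V)\le2n^{-9}$, and Jensen's inequality gives $\ent(\cQ_V\Vert\cW)\le\log(1+\|h\|^2)\lesssim m^2/n^2$.
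\end{proof}

\subsection{Averaging out the third cumulant}

\begin{proof}[Proof of Lemma \ref{lem:last}]
Write $y_b=\eta_b\bar y_b$, where $\eta_b=\pm1$ and $\bar y_b$ has a positive first coordinate. Let $\cU$ be generated by $\bar y_1,\dots,\bar y_n$. Then $W$ is $\cU$-measurable, so it suffices to bound $\E\,\TV(Y'\mid\cU,\Gamma)$. Given $\cU$, the signs $\eta_b$ are independent with means $\beta(\bar y_b)$, where
$$\beta(y)=\frac{p(y)-p(-y)}{p(y)+p(-y)} .$$
Put $t_b=(W^{-1/2}\bar y_b)^{\otimes3}$, so that $T:=T_{V^+}=\sum_b\eta_bt_b$. Let $\bar T=\E[T\mid\cU]$ and $H=(\langle t_b,t_{b'}\rangle)_{b,b'}$. Let $\mathcal E$ be the event that $W\succeq(n/2)I$ and $V^+$ satisfies (R1). It is $\cU$-measurable and has probability at least $1-2n^{-20}$. On $\mathcal E$,
\begin{equation}\label{eq:Hbound}
n^2\|H\|_\HS^2\lesssim m^6/n^3+m^3/n^2\lesssim m^2/n .
\end{equation}

\emph{The conditional mean is small.} Let $y\sim\nu_V$. Lemma \ref{lem:hermite} and \eqref{eq:T} give
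$$\E\beta(y)^2\le\int\big(\sqrt{p(y)}-\sqrt{p(-y)}\big)^2dy\le4\int(\sqrt p-\sqrt\varphi)^2\le8\big(n^{-10}+\|g\|^2\big)\lesssim\frac{m^3}{n^2}.$$
The coordinates of $y$ have uniformly exponential tails. Splitting at $|y|^2=m\log^4n$ therefore gives $\E\beta(y)^2|y|^6\lesssim m^6/n^2$. Now
$$\bar T=(W^{-1/2})^{\otimes3}\sum_b\beta(y_b)\,y_b^{\otimes3},$$
and the summands are i.i.d.\ with mean $\E y^{\otimes3}=\kappa_3T_V$. Hence
\begin{equation}\label{eq:Tbar}
\E\big[n\|\bar T\|^2\one_{\mathcal E}\big]\le\frac8{n^2}\Big(n^2\kappa_3^2\|T_V\|^2+n\,\E\beta(y)^2|y|^6\Big)\lesssim\frac{m^3}{n^2}+\frac{m^6}{n^3}\lesssim\frac{m^2}n .
\end{equation}

\emph{A second moment computation.} Work conditionally on $\cU$, on the event $\mathcal E$. From now on $g$, $F_{V^+}$ and $\kappa_3$ refer to the entries of $X'$. Let $\delta$ be the conditional probability that $V^+$ is not regular, and put
$$F=\E\big[\one_{\{V^+\text{ regular}\}}F_{V^+}\,\big|\,\cU\big].$$
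By \eqref{eq:tensor}, the conditional density of $Y'$ with respect to $\gamma_m^{\otimes n}$ is within $\delta+2n^{-9}$ of $F$ in $L^1$. Let primes on $g$ and $T$ denote an independent resampling of the signs, and set $\alpha=n\kappa_3^2/6$. By Lemma \ref{lem:hermite}, there is a deterministic $x_0\lesssim m^2/n$ such that
$$\|F\|^2=\E\big[\one_{\{\text{both regular}\}}(1+\langle g,g'\rangle)^n\big]\le e^{x_0}\,\E e^{\alpha\langle T,T'\rangle}.$$

Hoeffding's lemma gives $\E e^{\langle T,u\rangle}\le\E e^{\langle N,u\rangle}$ for every tensor $u$, where $N$ is Gaussian with mean $\bar T$ and covariance $\sum_bt_bt_b^\top$. This covariance has the same nonzero eigenvalues as $H$. We use the inequality twice to replace $T,T'$ by independent copies $N,N'$, and then diagonalize. For independent real Gaussians $w,w'$ with mean $t$ and variance $v<1/\alpha$,
$$\E e^{\alpha ww'}=(1-\alpha^2v^2)^{-1/2}\exp\Big(\frac{\alpha t^2}{1-\alpha v}\Big).$$
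By \eqref{eq:Hbound}, $\alpha\|H\|\le1/2$. We conclude that
$$\|F\|^2\le e^x,\qquad x=x_0+\alpha^2\|H\|_\HS^2+2\alpha\|\bar T\|^2 .$$
The mean of $F$ is $1-\delta$, so $\|F-1\|^2\le e^x-1+2\delta$. A total variation distance is at most $1$, and it follows that $\TV(Y'\mid\cU,\Gamma)\le C\sqrt{x+\delta}+2n^{-9}$ on $\mathcal E$. Take expectations and use Jensen's inequality, \eqref{eq:Hbound}, \eqref{eq:Tbar} and Lemma \ref{lem:regular}.
\end{proof}

\section{Small ball estimates and decay of the spectrum}\label{sec:smallball}

\begin{proof}[Proof of Lemma \ref{lem:spectrum}]
Put $i=j+1$. Distinct $i\times i$ minors of a factor $X$ are uncorrelated, and each has second moment $i!/n^i$. This yields the classical identity
$$\E\,(\wedge^iX)^\top(\wedge^iX)=\prod_{l<i}(1-l/n)\cdot I,$$
which is also used in \cite{HJ}. By the Cauchy--Binet formula and independence,
$$\E\,s_i(B)^{2i}\le\E\|\wedge^iB\|_\HS^2=\binom ni\prod_{l<i}(1-l/n)^L\le n^ie^{-Lij/(2n)}.$$
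Markov's inequality gives \eqref{eq:upper}.

For \eqref{eq:lower}, we claim that for every $n\times j$ frame $V$, with $W$ as in \eqref{eq:step},
\begin{equation}\label{eq:inverse}
\E\,(W/n)^{-1}\preceq(1+Cj/n)\,I .
\end{equation}
Run \eqref{eq:step} along the factors of $B$, starting from $V_0=I_{n,j}$. Then $BI_{n,j}=V_L(W_L/n)^{1/2}\cdots(W_1/n)^{1/2}$. Applying \eqref{eq:inverse} to $W_L,\dots,W_1$ in turn shows that the inverse Gram matrix of $BI_{n,j}$ has expected trace at most $je^{CjL/n}$. Markov's inequality then gives \eqref{eq:lower}.

To prove \eqref{eq:inverse}, write $W/n=I+\Delta$. For $x>0$ we have $1/x\le1-(x-1)+2(x-1)^2+x^{-1}\one_{x<1/2}$. Therefore
$$(W/n)^{-1}\preceq I-\Delta+2\Delta^2+n\|W^{-1}\|\,\one_{\{\|\Delta\|>1/2\}}\,I .$$
Here $\E\Delta=0$ and $\E\Delta^2\preceq n^{-1}\E|y_1|^2y_1y_1^\top\preceq(Cj/n)I$. By \eqref{eq:cov}, $\P(\|\Delta\|>1/2)\le n^{-20}$. So it is enough to show that $\E\|W^{-1}\|^2\le Cj^6$.

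For a unit vector $\theta$, the density of $\sum_b\theta_b\xi_b$ is at most $\sqrt2\sup f$ \cite{RV}. In a $j\times j$ block of rows of $Y$, the distance from one row to the span of the others is thus below $t$ with probability at most $Ct$. If the block has a singular value below $t$, one of these $j$ distances is below $\sqrt j\,t$. This has probability at most $Cj^{3/2}t$. Using five disjoint blocks, we get $\P(s_j(Y)\le t)\le(Cj^{3/2}t)^5$. Hence $\E\|W^{-1}\|^2=\E s_j(Y)^{-4}\le Cj^6$.
\end{proof}

\section{Proof of Lemma \ref{lem:smooth}}\label{sec:smooth}

For a product $P$ of factors put $\lambda_j=\log s_j(P)$, and give each pair $(u_j,v_j)$ an independent uniform sign. Let
$$\Theta(P)=(U,\lambda,V),\qquad U=(u_j)_{j\le k},\quad\lambda=(\lambda_j)_{j\le k},\quad V=(v_j)_{j\le k}.$$
This triple determines $P_{[k]}$. We show that its law is smooth on a polynomial scale, so that a much smaller perturbation is invisible in total variation.

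\emph{Step 1: small multiplications.} For a factor $X$ and a deterministic matrix $Q$,
\begin{equation}\label{eq:stable}
\TV(QX,X)\le n^4\|Q-I\|,\qquad\TV(XQ,X)\le n^4\|Q-I\| .
\end{equation}
To see this, we may assume $\|Q-I\|\le1/2$ and, after mollifying, that $f$ is smooth. Let $\Phi$ be the density of $\sqrt nX$ and $Q_t=I+t(Q-I)$. The $t$-derivative of the density of $\sqrt nQ_tX$ has the same $L^1$ norm as $\mathrm{div}(\Phi(x)Ax)$, where $A=Q_t^{-1}(Q-I)$. This norm is at most
$$n|\Tr A|+\sum_{a,b}\int|(Ax)_{ab}|\,|\partial_{ab}\Phi|\le Cn^3\|A\|,$$
because $\int(1+|x|)\,|df|<\infty$. Integrating over $t$ gives the first bound, and transposition gives the second. By conditioning on the other factors, \eqref{eq:stable} also holds with $P$ in place of $X$.

\emph{Step 2: gaps and small shifts of $\lambda$.} Let $Q$ be independent of $P$, with the entries of $n^{10}(Q-I)$ i.i.d.\ from a fixed smooth density on $[-1,1]$. By \eqref{eq:stable}, $\TV(QP,P)\le n^{-5}$. Condition on $P$, and let $\varrho$ be the density of $QP$ with respect to the Haar measure $|\det x|^{-n}dx$ of $GL_n(\R)$. It is smooth and compactly supported. Put
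$$\varrho^*(x)=\sup_{\|A\|\le1}\Big|\frac d{dt}\varrho(e^{tA}x)\Big|_{t=0}\Big| .$$
Haar measure is right invariant, so $\int\varrho^*$ can be computed with $P=I$. Differentiating the density of $Q$ gives $\int\varrho^*\le Cn^{12}\le n^{13}$.

Use the coordinates $x=O\,\mathrm{diag}(e^{\lambda_1},\dots,e^{\lambda_n})\,\widetilde O^\top$ with $\lambda_1>\dots>\lambda_n$. By the Jacobian formula for the singular value decomposition, Haar measure becomes $J\,d\lambda\,dO\,d\widetilde O$, where $J$ is proportional to $\prod_{j<i}\sinh(\lambda_j-\lambda_i)$. Extended by zero to unordered $\lambda$, the function $\varrho J$ is Lipschitz with compact support.

Increasing $\lambda_1,\dots,\lambda_l$ together is the flow $e^{tA}x$, with $A$ the projection onto the first $l$ columns of $O$. Hence $|\sum_{j\le l}\partial_{\lambda_j}\varrho|\le\varrho^*$, and likewise $|\partial_{\lambda_j}\varrho|\le\varrho^*$. Since $\sum_{j\le l}\partial_{\lambda_j}(\varrho J)$ has integral zero, the log singular values of $QP$ satisfy
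$$\E\sum_{j\le l<i}\coth(\lambda_j-\lambda_i)\le n^{13}\qquad(1\le l<n).$$
All the terms are positive. In particular $\E(\lambda_l-\lambda_{l+1})^{-1}\le n^{13}$ for each $l$, and $\int|\partial_{\lambda_j}(\varrho J)|\le n^{14}$ for each $j$. Returning from $QP$ to $P$, we obtain
\begin{gather}
\P\Big(\min_l(\lambda_l-\lambda_{l+1})<n^{-16}\Big)\le2n^{-2},\label{eq:gap}\\
\TV\big((U,\lambda+\tau,V),(U,\lambda,V)\big)\le2n^{-5}+n^{14}\|\tau\|_1\qquad(\tau\in\R^k).\label{eq:shift}
\end{gather}

\emph{Step 3: conclusion.} Suppose that $\|P-P'\|\le n^{-100}s_k(P)$ and that all gaps of $P$ in \eqref{eq:gap} are at least $n^{-16}$. Apply the Weyl and Davis--Kahan inequalities to the symmetric matrix $\left(\begin{smallmatrix}0&P\\P^\top&0\end{smallmatrix}\right)$. After matching the signs, which keeps them uniform, $\Theta(P)$ and $\Theta(P')$ are within Euclidean distance $n^{-80}$. Thus $U'=R_1U$ and $V'=R_2V$ for orthogonal matrices with $\|R_i-I\|\le Cn^{-80}$.

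Put $\epsilon=n^{-40}$. Let $\tau\sim N(0,\epsilon^2I_k)$, and let $S_1,S_2$ be the orthogonal polar factors of $I+\epsilon Z_1$ and $I+\epsilon Z_2$, where $Z_1,Z_2$ are standard Gaussian matrices. All of these are independent. Consider the Markov kernel
$$(U,\lambda,V)\mapsto(S_1U,\lambda+\tau,S_2V).$$
By \eqref{eq:stable} and \eqref{eq:shift}, it moves the law of $\Theta(P)$, and that of $\Theta(P')$, by $O(n^{-5})$ in total variation. On the other hand, $S_iR_i$ is distributed as the polar factor of $R_i+\epsilon Z_i$. So $\TV(S_iR_i,S_i)\le\|R_i-I\|_\HS/\epsilon$. Similarly $\TV(\lambda+\tau,\lambda'+\tau)\le|\lambda-\lambda'|/\epsilon$ for fixed $\lambda,\lambda'$. The kernel therefore sends two points as above to laws within $n^{-30}$ of each other. Altogether, $\TV(\Theta(P),\Theta(P'))\le\delta+O(n^{-2})$. \qed

\section{Proof of the lower bounds}\label{sec:lower}

Assume $\kappa_4\neq0$, and let $j\le n^{2/3}$ satisfy $j/\sqrt n\to\infty$. Given an $n\times j$ matrix $Z$, let $A$ be the inverse Gram matrix of its first $\lfloor n/2\rfloor$ rows. Form $\lfloor n/4\rfloor$ disjoint pairs $(z,z')$ from the remaining rows, and set
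$$\mathcal K(Z)=\sum_{\text{pairs}}\Big[\tfrac12\big(z^\top Az-z'^\top Az'\big)^2-2\,(z^\top Az')^2\Big].$$
We put $\mathcal K(Z)=0$ if $A$ is undefined. Since $\mathcal K(ZR)=\mathcal K(Z)$ for invertible $R$, this statistic depends only on the column space of $Z$.

Take $Z=Y=\sqrt nXV$ for an arbitrary frame $V$. The estimate \eqref{eq:cov}, applied to the first half of the rows, shows that $I/n\preceq A\preceq3I/n$ with probability $1-o(1)$. Condition on such an $A$ and put $N=VAV^\top$. The summands of $\mathcal K$ are then i.i.d. For a vector $\xi$ with i.i.d.\ entries from $\mu$ and an independent copy $\xi'$,
$$\mathrm{Var}(\xi^\top N\xi)=2\Tr N^2+\kappa_4\sum_bN_{bb}^2,\qquad\E(\xi^\top N\xi')^2=\Tr N^2 .$$
Each summand therefore has mean $\kappa_4\sum_bN_{bb}^2$, and $\sum_bN_{bb}^2\ge(\Tr A)^2/n\ge j^2/n^3$. Whittle's inequality \cite{Whi} bounds the fourth central moment of a quadratic form with matrix $N$ by $C\|N\|_\HS^4$. So each summand has variance at most $Cj^2/n^4$.

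The mean of $\mathcal K(Y)$ is thus at least $|\kappa_4|j^2/(5n^2)$ in absolute value. Its standard deviation is $O(j/n^{3/2})=o(j^2/n^2)$. For Gaussian entries the mean is zero and the same variance bound holds. Put $\vartheta=|\kappa_4|j^2/(16n^2)$. By Chebyshev's inequality, uniformly in $V$,
\begin{equation}\label{eq:test}
\P\big(|\mathcal K(Y)|>2\vartheta\big)\to1,\qquad\P\big(|\mathcal K(\Gamma)|>\vartheta\big)\to0 .
\end{equation}

For Theorem \ref{th:furst}, take $j=\min\{k,\lfloor n^{2/3}\rfloor\}$. Under $\pi_{n,k}$, stationarity shows that $E_j$ is distributed as the column space of $Y$, for some random frame $V$ independent of $X$. Under $\sigma_{n,k}$ it is distributed as the column space of $\Gamma$. So \eqref{eq:test} separates the two laws.

For Theorem \ref{th:quant}, take $j=\lfloor\min\{k/(8C_0),n^{2/3}\}\rfloor$. Write $PI_{n,j}=YR$, where $Y=\sqrt nX_MV$, the frame $V$ is independent of $X_M$, and $R$ is invertible. Then $P_{[k]}I_{n,j}=(Y+\Delta)R$, with $\Delta=0$ if $k=n$. If $k<n$, Lemma \ref{lem:spectrum} shows that with probability $1-o(1)$,
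$$\|\Delta\|\le\|Y\|\,\frac{s_{k+1}(P)}{s_j(PI_{n,j})}\le n^3e^{-kM/(8n)}\le n^3e^{-(\log n)^2/8}.$$
When $A\preceq3I/n$ and $\|Y\|\le n$, the function $\mathcal K$ is $n^C$-Lipschitz on the ball of radius $1/n$ around $Y$. Hence $|\mathcal K(P_{[k]}I_{n,j})|>\vartheta$ with probability $1-o(1)$. Now consider any random matrix whose law is invariant under left rotations. Its first $j$ columns either are dependent, in which case $\mathcal K=0$, or span a uniform subspace. By \eqref{eq:test}, $|\mathcal K|\le\vartheta$ with probability $1-o(1)$, uniformly over such laws. This completes the proofs of Theorems \ref{th:main}--\ref{th:quant}. \qed

\section{Open problems}\label{sec:open}

Our upper and lower thresholds differ by a power of $\log n$. The size of the quartic term in Lemma \ref{lem:hermite} suggests that, when $k/\sqrt n\to c$, the distance $\TV(\pi_{n,k},\sigma_{n,k})$ tends to $\P\big(|N(0,1)|\le|\kappa_4|c/(4\sqrt2)\big)$. We have not proved this. When $\kappa_4=0$ the test of Section \ref{sec:lower} has no power, and we do not know the threshold.

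For $M\ll\sqrt n$ and $\kappa_4\ne0$ the product as a whole is far from rotation invariant, but a few leading singular vectors could still be uniform in total variation. Our method says nothing about this, since it needs the numerical rank of $P$ to be below $\sqrt n$. The case $M=k=1$ seems especially interesting.

At the other end, \eqref{eq:gauss} becomes trivial at $M\approx n^2/k^2$. The chain rule compares the whole sequence of Gram matrices, whereas only their product is observed, so this is probably not the true limit.

Finally, let $X_1$ be uniform among invertible sign matrices. The law of $P_{[k]}$ is then discrete, but the Furstenberg measure need not be singular. Does Theorem \ref{th:furst} hold in this case? A positive answer would show in particular that this measure has an absolutely continuous part for large $n$.

\end{document}
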